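# A dense family of exact solutions for unpolarized Gowdy models

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Obregón and Ryan observed that the region between the horizons of the Kerr metric is an exact unpolarized Gowdy model with $S^1\times S^2$ topology. We embed their solution in a family, given in elementary functions, which is dense in the space of all smooth solutions. Every vacuum model of this form is a limit of members of the family, with all derivatives and on every compact time interval. The approximating metrics are regular on both axes, and no smallness, analyticity or horizon assumption is needed. The same holds on $S^3$ and on the lens spaces. One of the simplest members deforms the Kerr model into a cosmology with a spike at the singularity.

## I. Introduction

Gowdy's cosmologies [1] are closed vacuum universes with two commuting spacelike Killing vectors. For the $S^1\times S^2$ topology their metric can be written
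$$ds^2=f\,(d\delta+Q\,d\phi)^2+f^{-1}\big[h\,(-dt^2+d\theta^2)+\sin^2t\,\sin^2\theta\,d\phi^2\big],\tag{1.1}$$
where $f,Q,h$ depend on $0<t<\pi$ and $0\le\theta\le\pi$. The same form describes $S^3$ and the lens spaces if $\partial_\delta$ is chosen to have no zeros. Chruściel [2] showed that generic Gowdy data on these manifolds lead to such a metric on the whole range of $t$. The variables of Ref. [3] are given by $t=e^{-\tau}$, $f=e^P\sin t$ and $h=fe^{(\tau-\lambda)/2}$.

For polarized models ($Q=0$) the equation for $\ln f$ is linear, and finite sums of Legendre modes approximate all of its solutions. The unpolarized equations are nonlinear. Obregón and Ryan [3] obtained a two-parameter family of solutions from the Kerr interior, and pointed out that so small a set need not be typical. Other stationary metrics have since been reinterpreted in this way [4]. Soliton methods have given exact $S^3$ models [5], most recently Hennig's determinant formula for polynomial data of any degree on a Cauchy horizon [6]. These methods also describe the $S^1\times S^2$ models with a horizon [7]. Horizons are exceptional, however, as has now been proved for $S^3$ [8]. General solutions have been studied mainly by numerical and asymptotic methods [9].

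The idea that all solutions might be generated from simple ones goes back to Geroch [10]. Hauser and Ernst [11] proved local versions, including one for the hyperbolic equation, but their transformations contain free functions and require the solution of integral equations. Quevedo [12] suggested, by analogy with the stationary case, that almost all unpolarized $T^3$ models can be generated from a polarized one.

We will show that for the models (1.1) finitely many algebraic steps suffice, up to an arbitrarily small error. *Every smooth vacuum metric (1.1) is a $C^\infty$ limit of elementary vacuum metrics on the same manifold, each obtained by adding finitely many solitons to a polarized background with finitely many modes.* To our knowledge no dense family of exact solutions was previously known for these models.

The local construction is the soliton transformation of Belinskii and Zakharov [13], in Neugebauer's polynomial form [14], and we do not claim it as new. Two of its poles are placed as for Kerr, as in the treatment of horizons in Ref. [7]. We also borrow the Hilbert problem of Hauser and Ernst [11], and the idea of describing solutions by monodromy data [15]. What is new is the global regularity of the family and, above all, its density.

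Sec. II gives the field equations and constructs the family. Sec. III proves density and examines a spike. Sec. IV contains conclusions and open questions.

## II. Exact Solutions

*Equations of Motion*

Put
$$x=\cos t,\quad y=\cos\theta,\quad \rho=\sin t\sin\theta,\quad \xi=xy+\rho,\quad \eta=xy-\rho .$$
By a *smooth solution* we mean a vacuum metric (1.1) with $f>0$, $h>0$ and $Q$ smooth on $|x|<1$, $|y|\le1$. The twist potential $\chi$ is defined by
$$Q_x=-(1-y^2)f^{-2}\chi_y,\qquad Q_y=-(1-x^2)f^{-2}\chi_x .\tag{2.1}$$
Write
$$G=\frac1f\begin{pmatrix}f^2+\chi^2&\chi\\ \chi&1\end{pmatrix}=VV^T,\qquad V^{-1}dV=A+S,$$
with $V$ real, $A$ antisymmetric, and $S$ symmetric and traceless. Subscripts on $A$ and $S$ denote components. The remaining Einstein equations are
$$\big[(1-x^2)G_xG^{-1}\big]_x=\big[(1-y^2)G_yG^{-1}\big]_y,\tag{2.2}$$
$$\rho_\pm(\ln h)_\pm=\rho_{\pm\pm}+\rho\operatorname{tr}S_\pm^2,\qquad \partial_\pm=\partial_t\pm\partial_\theta .\tag{2.3}$$
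Here $\rho_\pm=\sin(\theta\pm t)$. Where $y\ne\pm x$ we may put $h=|x^2-y^2|e^\gamma$, and (2.3) becomes
$$\gamma_\xi=2\rho\operatorname{tr}S_\xi^2,\qquad \gamma_\eta=-2\rho\operatorname{tr}S_\eta^2 .\tag{2.4}$$
At $x=y=0$ the left side of (2.3) vanishes, so there
$$(S_x\pm S_y)^2=1 .\tag{2.5}$$

By (2.1) and (2.3), $Q$ and $h/\sin^2t$ are constant on each axis $y=\pm1$. These four *axis constants* fix the Killing vectors that generate regular rotations about the axes. The $S^1\times S^2$ models have $Q=0$ and $h/\sin^2t=1$ on both axes. The changes of $Q$ and $\ln h$ from $y=1$ to $y=-1$ are the following integrals over $x=0$:
$$F_1=\int_{-1}^1\frac{\chi_x}{f^2}\,dy,\qquad F_2=\int_{-1}^1\big[\operatorname{tr}S_x^2+(1-y^2)\operatorname{tr}S_y^2-2\big]\frac{dy}{y}.\tag{2.6}$$

Let $w$ be a complex parameter and
$$\mu^2=(w-\xi)(w-\eta)=w^2+x^2+y^2-2xyw-1 .$$
For $w\notin[-1,1]$ we take the branch with $\mu\sim w$ at infinity. The linear system associated with (2.2) is
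$$\Psi^{-1}d\Psi=A+\frac{\mu}{w-\xi}S_\xi\,d\xi+\frac{\mu}{w-\eta}S_\eta\,d\eta=A+\frac{(w-xy)S-(1-x^2)S_x\,dy-(1-y^2)S_y\,dx}{\mu}.\tag{2.7}$$
Suppose that it has a solution $\Psi=(1+\Psi_1/w+\cdots)V$, up to a left factor depending only on $w$. Since $2VSV^{-1}=dG\,G^{-1}$, the terms in $1/w$ give
$$-2\,d\Psi_1=(1-x^2)G_xG^{-1}dy+(1-y^2)G_yG^{-1}dx .\tag{2.8}$$
Hence (2.2) holds. Moreover $Q=2(\Psi_1)_{21}+\text{const}$, because $(dG\,G^{-1})_{21}=d\chi/f^2$.

*Polarized Backgrounds*

Let $\sigma=\operatorname{diag}(1,-1)$ and $\ell=\ln\tan(t/2)$, and define
$$\Lambda=\frac12\ln\frac{\mu+y-xw}{\mu-y+xw}.$$
The numerator and denominator have product $(1-x^2)(w^2-1)$. So $\Lambda$ is holomorphic for $w\notin[-1,1]$, with $\Lambda(\infty)=\ell$. Differentiation gives
$$\mu\Lambda_y=1,\qquad \mu\Lambda_x=-\frac{w-xy}{1-x^2},\qquad \mu\Lambda_w=\frac{x-yw}{w^2-1}.\tag{2.9}$$
The first two relations say that $e^{\Lambda\sigma}$ solves (2.7) for $V=e^{\ell\sigma}$. The third shows that the coefficients of $\Lambda-\ell$ at infinity are polynomials in $x,y$.

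Choose a real polynomial $\nu(w)$ with $\nu(\pm1)=0$. Let $g$ be the polynomial part of $\nu\Lambda/\mu$ at $w=\infty$, and let $[\,\cdot\,]_{-1}$ denote the coefficient of $1/w$ there. Define
$$\Theta=\nu\Lambda-\mu g,\qquad U=2\Theta(\infty),\qquad \gamma_0=\big[\nu\nu'\Lambda^2-2\nu'\Lambda\mu g\big]_{-1}.\tag{2.10}$$
Both $U$ and $\gamma_0$ are polynomials in $x,y,\ell$. The expression
$$(w-\xi)\Theta_\xi/\mu=\nu\ell_\xi+\tfrac12g-(w-\xi)g_\xi$$
is a polynomial in $w$ which tends to $U_\xi/2$ at infinity, so it equals $U_\xi/2$. The same argument applies to $\eta$. Thus $e^{\Theta\sigma}$ solves (2.7) for $V=e^{U\sigma/2}$. This remains true at $w=\pm1$ with the definitions
$$\mu=\pm y-x,\qquad \Theta=-\mu g\qquad(w=\pm1).\tag{2.11}$$

The function $\gamma_0$ solves (2.4) for this background. To see this, write $\Theta_w=\nu'\Lambda+g_1/\mu$, where $g_1$ is a polynomial by (2.9). Since $(x-y\xi)/(\xi^2-1)=-2\rho\ell_\xi$,
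$$g_1(\xi)=-\rho\,[2\nu(\xi)\ell_\xi+g(\xi)]=-\rho U_\xi .$$
Now $\Theta_w\Theta_\xi=O(w^{-2})$, and therefore $[\nu'\Lambda\Theta_\xi]_{-1}=\rho U_\xi^2/2$. As $\mu\Lambda_\xi$ is a polynomial in $w$, we get $\partial_\xi\gamma_0=2[\nu'\Lambda\Theta_\xi]_{-1}=\rho U_\xi^2$. The $\eta$ equation follows in the same way.

*The Family of Solutions*

Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. We call a matrix $R=R^++\mu R^-$ *twisted* if $R^+$ is a combination of $1$ and $J$, $R^-$ is symmetric and traceless, and $R^\pm$ are real functions of $w$ that do not depend on the sign of $\mu$. For complex $w$, "real" means that conjugate points give conjugate values. Products of twisted matrices are twisted, and reversing $\mu$ turns $R$ into $JRJ^{-1}$.

With $\mathbf e=(1,i)^T$ we can write
$$R\,\mathbf e=p\,\mathbf e+\mu q\,\bar{\mathbf e},\qquad R\,\bar{\mathbf e}=\bar p\,\bar{\mathbf e}+\mu\bar q\,\mathbf e,\qquad \det R=p\bar p-\mu^2q\bar q,$$
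where $\bar p(w)=\overline{p(\bar w)}$.

Besides $\nu$, the family has two more polynomial parameters:

* a real monic polynomial $\Pi=(w^2-1)\Pi_0$ of degree $2n$, where $\Pi_0$ has no zero in $[-1,1]$;
* a real polynomial row $c=(c_1,c_2)$ that is nonzero at every zero of $\Pi$.

We look for complex polynomials $p=p_nw^n+\cdots+p_0$ and $q=q_{n-1}w^{n-1}+\cdots+q_0$ such that
$$c_1e^{\Theta}(p+\mu q)+ic_2e^{-\Theta}(p-\mu q)=0\quad\text{at the zeros of }\Pi,\text{ with multiplicity.}\tag{2.12}$$
By reality, this says that the row $c\,e^{\Theta\sigma}R$ vanishes there. It is a system of $2n$ linear equations in $2n+1$ unknowns. We take the solution given by the signed $2n\times2n$ minors, and set
$$\Delta=|p_n|^2-|q_{n-1}|^2,\qquad p-\mu q=D_0w^n+D_1w^{n-1}+\cdots .$$
The parameters are *admissible* if $\Delta\ne0$ at the two points $x=0$, $y=\pm1$.

**Proposition.** *For admissible parameters and constants $Q_0$ and $h_0>0$, the functions*
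$$f=\frac{e^U|\Delta|}{|D_0|^2},\qquad Q=Q_0+\frac{2e^{-U}\operatorname{Im}(\bar D_1D_0)}{\Delta},\qquad h=\frac{h_0\,e^{\gamma_0}|\Delta|}{\sqrt{\Pi_0(\xi)\Pi_0(\eta)}}\tag{2.13}$$
*form a smooth solution.*

These functions involve only algebraic operations, logarithms and exponentials of $x$ and $y$. With suitable $Q_0$ and $h_0$ they give an $S^1\times S^2$ model exactly when $Q$ and $h$ take equal values at the two points $(0,\pm1)$. These are two explicit equations on the parameters.

*Proof.* We first show that $\Delta$ never vanishes. For any solution of (2.12), $\det R$ is a polynomial of degree at most $2n$ divisible by $\Pi$, so
$$p\bar p-\mu^2q\bar q=\Delta\,\Pi .\tag{2.14}$$
Off the axes, $\mu^2<0$ on the interval $\eta<w<\xi$. Hence every nonzero solution has $\Delta\ne0$.

On an axis put $\mu=w-xy$, so that $W=e^{U\sigma/2}R$ is a polynomial matrix in $w$. By (2.7), $\Theta-U/2$ is independent of $x$. The exception is $y=-1$, $w=\pm1$, where (2.11) has the opposite sign of $\mu$. There $\Theta+U/2$ is independent of $x$, and the condition reads $cJe^{-\Theta\sigma}R=0$. In all cases (2.12) says that a nonzero row, independent of $x$, annihilates $W$ at the zeros of $\Pi$.

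Suppose that at one point of the axis some solution $W^0$ has $\Delta\neq0$, and let $W$ be a solution at any point of that axis. The determinant of a column of $W^0$ and a column of $W$ is a constant multiple of $\Pi$. Hence $W=W^0C$ with $C$ independent of $w$. At $w=xy$ the matrix $W^0$ is invertible, while $R=R^+$ is zero or invertible. So $C$ is zero or invertible, and again every nonzero solution has $\Delta\ne0$.

The solution space is therefore one-dimensional at each point, since a larger one would contain a nonzero element with $p_n=q_{n-1}$. Thus the minors do not all vanish, $\Delta\ne0$, and the functions (2.13) are smooth with $f,h>0$.

It is now enough to check the field equations where $-1<\eta<\xi<1$. Put $\kappa=U_\xi/2$. For fixed polynomials $u,v$ of degrees at most $n$ and $n-1$,
$$\partial_\xi\big[e^{\Theta\sigma}(u\,\mathbf e+\mu v\,\bar{\mathbf e})\big]=e^{\Theta\sigma}\Big[\kappa(w-\eta)v\,\mathbf e+\mu\,\frac{\kappa u-v/2}{w-\xi}\,\bar{\mathbf e}\Big].$$
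The vector $\mu(w-\xi)^{-1}R\bar{\mathbf e}$ is annihilated by $c\,e^{\Theta\sigma}$ at the zeros of $\Pi$. We remove the pole in the bracket by subtracting $k(u,v)$ times this vector, where
$$k(u,v)=\frac{\kappa u(\xi)-v(\xi)/2}{\bar p(\xi)}.$$
The denominator is nonzero by (2.14). What remains corresponds to the pair of polynomials
$$X(u,v)=\big((w-\eta)(\kappa v-k\bar q),\ \nabla(\kappa u-v/2-k\bar p)\big),\qquad \nabla u=\frac{u-u(\xi)}{w-\xi}.$$
Thus each linear form $L$ in (2.12) obeys $\partial_\xi L=L\circ X$. By the rule for differentiating determinants, the vector of minors obeys $\partial_\xi(p,q)=(\operatorname{tr}X-X)(p,q)$. Consequently
$$\partial_\xi(e^{\Theta\sigma}R\,\mathbf e)=e^{\Theta\sigma}R\Big[(\operatorname{tr}X)\,\mathbf e+k(p,q)\frac{\mu}{w-\xi}\,\bar{\mathbf e}\Big].\tag{2.15}$$

This equation, its conjugate and their $\eta$ counterparts show that $\Psi=e^{\Theta\sigma}R/\sqrt{|\Delta|}$ solves (2.7), with
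$$V=\lim_{w\to\infty}w^{-n}\Psi,\qquad \operatorname{tr}S_\xi^2=2|k(p,q)|^2,\qquad \partial_\xi\ln|\Delta|=2\operatorname{Re}\operatorname{tr}X .$$
So (2.2) holds. The second component of $R\,\mathbf e$ is $i(p-\mu q)$, and the relations $1/f=G_{22}$ and $Q=2(\Psi_1)_{21}+Q_0$ give the first two formulas in (2.13).

Only the rank-one term of $X$ contributes to its trace, so $\operatorname{tr}X=(\bar p'-4\rho\kappa\bar q)/2\bar p$ at $w=\xi$. The logarithmic derivative of (2.14) at that point is $2\operatorname{Re}(p'/p)-2\rho|q/p|^2=\Pi'/\Pi$. Together these give
$$\partial_\xi\ln\frac{|\Delta|}{\sqrt{\Pi(\xi)\Pi(\eta)}}=4\rho\big(|k(p,q)|^2-\kappa^2\big)=2\rho\operatorname{tr}S_\xi^2-\partial_\xi\gamma_0,$$
and similarly for $\eta$. Since $(1-\xi^2)(1-\eta^2)=(x^2-y^2)^2$, the function $h$ in (2.13) satisfies (2.4). ∎

*The Kerr Model and a Deformation*

Take $n=1$, $\nu=\nu_0(1-w^2)$, $c(1)=(1,b)$ and $c(-1)=(b,1)$. Then $g=-\nu_0(\ell w+\ell xy+y)$. With $\zeta=p_1/q_0$ we find
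$$f=e^U\frac{1-|\zeta|^2}{|1-\zeta|^2},\qquad \chi=e^U\operatorname{Im}\frac{\zeta+1}{\zeta-1},\qquad \zeta=\tfrac12\big[(x-y)e^{-2i\psi_+}+(x+y)e^{2i\psi_-}\big],\tag{2.16a}$$
$$U=\nu_0\big[\ell(1+x^2+y^2-3x^2y^2)+x(1-3y^2)\big],\qquad \tan\psi_\pm=b\,e^{2\nu_0(x\mp y)[\ell(1\pm xy)\pm y]}.\tag{2.16b}$$
Here
$$1-|\zeta|^2=1-x^2+(x^2-y^2)\sin^2(\psi_++\psi_-),\tag{2.17}$$
so the parameters are admissible for $|b|\ne e^{2\nu_0}$. Since $f$ is even and $\chi$ is odd in $y$, both integrals (2.6) vanish. We therefore have a regular $S^1\times S^2$ model.

For $\nu_0=0$ the angles $\psi_\pm$ are equal and constant. Choosing them so that $\zeta=-\sqrt{1-\beta^2}\,x-i\beta y$ gives the solution of Ref. [3] with rotation parameter $\beta$, up to overall scale. For $\nu_0\ne0$ we have a cosmological counterpart of the multipole generalizations of Kerr in Ref. [16].

## III. Properties of the Solutions

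The main property of the family is the following.

**Theorem.** *For every smooth solution $(f,Q,h)$ there is a sequence of admissible solutions (2.13), with the same four axis constants, that converges to it with all derivatives, uniformly for $0\le\theta\le\pi$ and $t$ in any compact subinterval of $(0,\pi)$. In particular, the family is dense among the smooth vacuum models (1.1) on $S^1\times S^2$, on $S^3$ and on each lens space.*

The proof uses Cauchy data on $x=0$, where (2.7) is an ordinary differential equation. We first perturb the data so that its monodromy can be diagonalized analytically. The eigenvalues then define a polarized background. Finally we approximate the matrix connecting the data to that background by a rational matrix, and this produces a solution of (2.12).

*Generic Data*

Take $V$ upper triangular with positive diagonal. The data are the functions $d=(\ln f,\chi,S_x)$ of $y\in[-1,1]$, subject to (2.5). On $x=0$, Eq. (2.7) reads
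$$\mu\Psi_y=\Psi B,\qquad B=\mu A_y+wS_y-S_x,\qquad \mu^2=w^2+y^2-1 .\tag{3.1}$$
For real $w,y$ and $\mu=is$, the points $m=(w,y,s)$ form a unit sphere. Put $y+is=re^{i\varphi}$, so that $r^2=1-w^2$. Then (3.1) becomes $\Psi_\varphi=i\Psi B$, with $B$ Hermitian and traceless.

Let $m_\varphi$ be $m$ rotated through $\varphi$ about the $w$ axis. Define $Y$ and the monodromy $T$, both in $SU(2)$, by
$$\partial_\varphi Y(m,\varphi)=iY(m,\varphi)B(m_\varphi),\qquad Y(m,0)=1,\qquad T(m)=Y(m,2\pi).$$
Let $m^*=(w,y,-s)$. Since $JB(m^*)J^{-1}=-B(m)$, we have $JY(m^*,\varphi)J^{-1}=Y(m,-\varphi)$. The monodromy thus satisfies
$$T(m_\varphi)=Y^{-1}T(m)Y,\qquad JT(m^*)J^{-1}=T(m)^{-1}.\tag{3.2}$$
On the meridian $s=0$, $y=r$, it therefore takes values in the two-sphere of symmetric matrices in $SU(2)$. At the poles $w=\pm1$ the values $B_\pm$ of $B$ satisfy $B_\pm^2=1$ by (2.5), so $T=1$ there.

We call the data *generic* if $T\ne-1$ everywhere and $|T-1|/r^2$ has a positive lower bound.

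**Lemma 1.** *Any smooth data can be approximated in $C^\infty$ by generic polynomial data $d$ with the same value of $F=(F_1,F_2)$. Moreover $d$ lies in a family $d(a)=d+a_1d_1+a_2d_2$ of polynomial data, generic for small $a$, with $\partial F/\partial a$ invertible at $a=0$.*

*Proof.* Consider variations supported in $0<|y|<1$. The variation of $F_1$ is an integral against a bounded, nonzero kernel. The kernel for $F_2$ is $2S_x/y$ with respect to $S_x$, and
$$y^{-2}\big((\ln f)_y,\ \chi_y/f^2\big)+O(1/y)$$
with respect to $(\ln f,\chi)$. It is unbounded, because (2.5) forbids $S_x(0)=S_y(0)=0$. So $dF$ is invertible on the span of two such variations $d_1,d_2$. By the implicit function theorem they can restore $F$ after any small change of the data.

Add $\varepsilon y^2C$ to $S_x$, where $C$ is constant, symmetric and traceless with $\operatorname{tr}(B_\pm C)\ne0$, and restore $F$. Along the meridian, the coefficient of $r^2$ in $\operatorname{tr}(B_\pm T)$ at the corresponding pole changes by $-i\pi\varepsilon\operatorname{tr}(B_\pm C)$. For small $\varepsilon\ne0$ it is thus nonzero at both poles, and the genericity conditions hold on two caps $r\le r_0$.

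All further changes will vanish to fourth order at $y=0$. Such a change, of $C^4$ norm $\varepsilon'$, alters $T$ by $O(\varepsilon'r^3)$. If it is small, it preserves the conditions on the caps, and it preserves genericity once that is achieved.

Suppose that $T=\pm1$ at a point of the meridian with $r\ge r_0$. There
$$\delta T\,T^{-1}=-i\int_0^{2\pi}Y\,\delta S_x(r\cos\varphi)\,Y^{-1}d\varphi .$$
Take $\delta S_x=j(y)C$, where $C$ is now any real symmetric traceless matrix, $j\ge0$ is supported just below $y=r$, and $\int_0^{2\pi} j(r\cos\varphi)\,d\varphi=1$. As the support shrinks, $\delta T\,T^{-1}\to-iC$. At the same time $\int j\,dy\to0$, so $\delta F\to0$. Since $dF$ is onto and the range of a linear map into a finite-dimensional space is closed, the differential of $(T,F)$ is onto.

By compactness, finitely many variations achieve this at all such points. On the level set of $F$ in the resulting family, $T$ is then transverse to $\pm1$ as a function of the small parameters and of the point of the arc $r\geq r_0$. The arc has dimension one and the target has dimension two. By Sard's theorem, $T$ avoids $\pm1$ on the arc for almost all small parameters, and these data are generic.

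Finally, approximate the data and $d_1,d_2$ by polynomials with the same Taylor coefficients through third order at $y=0$, and restore $F$ once more. ∎

*The Polarized Background of Generic Data*

**Lemma 2.** *For generic polynomial data there are a filled ellipse $\Omega$ with foci $\pm1$, a real function $\nu(w)$ with $\nu(\pm1)=0$, and a twisted matrix $\Phi$ such that*
$$\mu\Phi_y+\nu\sigma\Phi=\Phi B,\qquad \det\Phi=1-w^2 .\tag{3.3}$$
*The functions $\nu$ and $\Phi^\pm$ are holomorphic in $w$ near $\bar\Omega$ and analytic in $y\in[-1,1]$. For the family $d(a)$ they are also analytic in small $a$, with a common $\Omega$.*

*Proof.* Since $T\ne-1$, the principal logarithm gives $T=e^{2\pi iK}$ with $K$ analytic, Hermitian and traceless. By (3.2), $\hat Y=e^{-i\varphi K(m)}Y(m,\varphi)$ is a $2\pi$-periodic fundamental solution of
$$\Phi_\varphi=i\Phi(B-K).\tag{3.4}$$
On the sphere, a matrix $Z$ is twisted when its values are real multiples of elements of $SU(2)$ and $Z(m^*)=JZ(m)J^{-1}$. The average
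$$\langle Z\rangle(m)=\frac1{2\pi}\int_0^{2\pi}Z(m_\varphi)\,\hat Y(m,\varphi)^{-1}d\varphi$$
projects twisted matrices onto twisted solutions of (3.4). It preserves analyticity and is continuous in $C^1$. Every solution vanishes at the poles, where $\Phi_\varphi=0$ and $B-K=B_\pm$ is invertible.

Near a pole take $Z=y+\mu B_\pm=re^{i\varphi B_\pm}$. Then $\langle Z\rangle=Z+O(r^2)$, so its norm is comparable to $r$. Away from the poles, a twisted solution is freely specified by its values on the meridian. These lie in the real span of $1$ and $J$, which is a copy of $\mathbb C$. Joining the two polar solutions by a path in $\mathbb C\setminus\{0\}$ gives a smooth twisted solution whose norm is comparable to $r$ everywhere.

Approximate this solution in $C^1$ by a twisted polynomial, and average the polynomial. The error is small in $C^1$ and vanishes at the poles, so we obtain an analytic solution $\Phi$ whose norm is still comparable to $r$. Its determinant is rotation invariant, hence analytic in $w$ on $[-1,1]$, and is comparable to $1-w^2$. We rescale to make $\det\Phi=1-w^2$.

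By (3.2) and (3.4), $N=\Phi K\Phi^{-1}$ depends only on $w$. Evaluation on the meridian shows that it is real, symmetric and traceless. The matrix $(1-w^2)N=\Phi K\operatorname{adj}\Phi$ is analytic. Also $|N|=|K|$ tends to zero at the poles and, by genericity, is at least a constant times $1-w^2$. Hence $N/(1-w^2)$ is analytic and nowhere zero on $[-1,1]$.

We can therefore multiply $\Phi$ on the left by a rotation, analytic in $w$, so that $N=\nu\sigma$. Eq. (3.4) then becomes (3.3).

The components $\Phi^\pm$ are even in $s$, so they are analytic near the closed disc $w^2+y^2\le1$. Outside this disc $\mu\ne0$, and (3.3) is a regular linear equation in $y$. Solving it along lines of constant $w$ extends $\Phi^\pm$ analytically to a neighborhood of the square $|w|,|y|\le1$, and hence to complex $w$ near $[-1,1]$. If the polynomial that was averaged is held fixed, every step is analytic in $a$. ∎

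At $w=\pm1$, with $\mu=\pm y$, the matrix $\Phi$ is real and singular and obeys $\mu\Phi_y=\Phi B$. A row that annihilates it at one $y\ne0$ does so for all $y$, by uniqueness and analyticity. So there are constant real rows $c_\pm\ne0$ with
$$c_\pm\Phi=0\qquad(w=\pm1,\ \mu=\pm y).\tag{3.5}$$

*Rational Approximation*

**Lemma 3.** *On a small closed disc of parameters $a$, the data $d(a)$ can be approximated in $C^\infty$, uniformly in $a$, by data $\tilde d(a)$ of admissible solutions (2.13), with $\tilde d(a)$ continuous in $a$.*

*Proof.* For $w\notin[-1,1]$ let $\Psi$ solve (3.1) with $\Psi=V$ at $y=1$. It is holomorphic in $w$, with $\det\Psi=1$ and $\Psi(y,\infty)=V(y)$. By (2.9) and (3.3), $e^{\nu\Lambda\sigma}\Phi$ solves the same equation. Hence near $\Gamma=\partial\Omega$,
$$e^{\nu\Lambda\sigma}\Phi=E(w)\Psi,$$
with $E$ real, holomorphic, invertible and independent of $y$.

By Runge's theorem we can approximate $\nu$ near $\bar\Omega$ by a real polynomial $\tilde\nu$ with $\tilde\nu(\pm1)=0$. Likewise we approximate $E$ near $\Gamma$ by a real matrix polynomial $\tilde E$ in $w$ and $1/w$. A finite partition of unity makes both continuous in $a$. By adding a small term of high degree, we arrange that the leading term of $\tilde E$ is $\varepsilon w^n$ times the identity. The matrix
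$$H=\Psi^{-1}\tilde E^{-1}e^{\tilde\nu\Lambda\sigma}\Phi$$
is then as close to $1$ as we wish near $\Gamma$, together with any finite number of its $y$ derivatives.

Any real matrix function on $\Gamma$ splits as $Z=Z^++\mu Z^-$. Put $\mathcal PZ=\mathcal CZ^++\mu\,\mathcal CZ^-$, where $\mathcal C$ is the Cauchy projection onto functions holomorphic in $\Omega$. The projection $\mathcal P$ is bounded on the Hölder space $C^{1/2}(\Gamma)$ and is smooth in $y\in[-1,1]$. The elements of its kernel extend holomorphically outside $\Gamma$, including infinity.

A Neumann series solves the equation
$$M+\mathcal P\big((H-1)M\big)=1 .$$
The solution is close to $1$, its components $M^\pm$ are holomorphic in $\Omega$, and $\mathcal P(HM-1)=0$. Hence $\tilde\Psi=\Psi HM$ is holomorphic outside $\Gamma$. By the maximum principle it is close to $\Psi$ there, with its $y$ derivatives, and so it is invertible. On $\Gamma$ we have $e^{\tilde\nu\Lambda\sigma}\Phi M=\tilde E\tilde\Psi$.

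Form $g$ and $\Theta$ from $\tilde\nu$ as in (2.10), and define
$$R=\begin{cases}e^{\mu g\sigma}\,\Phi M&\text{inside }\Gamma,\\ e^{-\Theta\sigma}\tilde E\tilde\Psi&\text{outside }\Gamma.\end{cases}\tag{3.6}$$
The two expressions agree on $\Gamma$, and the first is a product of twisted matrices with holomorphic components. Thus $R^+$ and $R^-$ are entire. The second expression shows that they are polynomials of degrees at most $n$ and $n-1$, and that the leading coefficient of $R$ is invertible.

If the entries of $\tilde E$ have common zeros outside $\Gamma$, we divide $\tilde E$ and $R$ by the corresponding real monic polynomial and lower $n$. Now write $\det R=\Delta\Pi$ with $\Pi$ monic, so that $\Delta\ne0$. By (3.3) the only zeros of $\Pi$ in $\bar\Omega$ are simple ones at $\pm1$. The others are the zeros of $\det\tilde E$ outside $\Gamma$. So $\Pi=(w^2-1)\Pi_0$ is independent of $y$.

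Some constant real combination of the rows of $\operatorname{adj}\tilde E$ is nonzero at all the zeros of $\Pi_0$. Choose a real polynomial row $c$ that agrees with it at those zeros, with multiplicity, and has $c(\pm1)=c_\pm$. Then $c\,e^{\Theta\sigma}R=c\tilde E\tilde\Psi$ vanishes to the required order at the zeros of $\Pi_0$. It also vanishes at $\pm1$, by (2.11) and (3.5).

Thus $R$ solves (2.12) on $x=0$ with $\Delta\ne0$. The first part of the proof of the Proposition shows that $(\tilde\nu,\Pi,c)$ is admissible, and that $(p,q)$ is a complex multiple of the vector of minors. On $x=0$, the solution of (2.7) belonging to (2.13) is therefore $\tilde E\tilde\Psi$, multiplied on the right by a scalar and a rotation independent of $w$. By (2.8) its Cauchy data are
$$\tilde G=\frac{\tilde\Psi(\infty)\tilde\Psi(\infty)^T}{\det\tilde\Psi(\infty)},\qquad \tilde G_x\tilde G^{-1}=-2\,\partial_y\big[\tilde\Psi\,\tilde\Psi(\infty)^{-1}\big]_{-1}.$$
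The same formulas applied to $\Psi$ give $d(a)$. Since $\tilde\Psi$ is close to $\Psi$ and continuous in $a$, the lemma follows. ∎

*Proof of the Theorem*

Apply Lemma 1 to the data of the given solution. The map $a\mapsto F(d(a))$ is a diffeomorphism on an arbitrarily small disc about $0$. By Lemma 3, $F(\tilde d(a))$ is continuous and as close to it as we wish. By invariance of the Brouwer degree, $F(\tilde d(a))=F(d)$ for some $a$ in that disc.

We obtain admissible solutions whose data converge in $C^\infty$ to the given data and which have exactly the given $F$. Choose $Q_0$ and $h_0$ to match the axis constants at $y=1$. By (2.6) they then match at $y=-1$ as well.

Eq. (2.2) is a semilinear wave system for $(\ln f,\chi)$ on $(0,\pi)\times S^2$. By continuous dependence on Cauchy data, $f$ and $\chi$ converge with all derivatives on compact time intervals. Eq. (2.1) gives the same for $Q$. In (2.3) the right side vanishes, for each solution, at the simple zeros of $\rho_\pm$. Division by $\rho_\pm$ therefore costs only one derivative, and $\ln h$ also converges.

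The differences of $Q$ and $h$ from their axis values are even in the distance to the axis, so they still converge after division by $\sin^2\theta$. Hence the metrics converge as tensors on the fixed manifold, axes included. ∎

The backgrounds cannot be dispensed with. If $\nu=0$, then $R/\sqrt{|\Delta|}$ is a single-valued solution of (3.1) on the sphere, invertible off the poles, so $T\equiv1$. This condition is closed and fails for generic data. The members with $\nu=0$, including the Kerr model, are thus nowhere dense, however many solitons they contain.

*A Spike at the Singularity*

The peaks found in Ref. [3] occur at intermediate times and flatten at the horizons. The solution (2.16) behaves differently. Let $0<\nu_0<\tfrac12$ and $b\ne0$, fix $|y|<1$, and put $\vartheta=(t/2)^{2\nu_0(1-y^2)}$. As $t\to0$ we have $t=o(\vartheta)$, the factor $e^U$ is comparable to $\vartheta$, and
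$$\psi_\pm\sim b\,\vartheta\,e^{\pm2\nu_0y-2\nu_0y^2}.$$
By (2.16a) and (2.17), both $1-|\zeta|^2$ and $1-\operatorname{Re}\zeta$ are comparable to $\vartheta^2$, while
$$\operatorname{Im}\zeta=2b\,\vartheta\,e^{-2\nu_0y^2}\big(y\cosh2\nu_0y-\sinh2\nu_0y\big)+o(\vartheta).$$
The bracket vanishes only at $y=0$, where $\zeta$ is exactly real. So $f$ is comparable to $\vartheta$ for $y\ne0$ and to $\vartheta^{-1}$ for $y=0$. In the variables of Ref. [3], for $0<\theta<\pi$,
$$\lim_{\tau\to\infty}\frac P\tau=\begin{cases}1-2\nu_0\sin^2\theta,&\theta\ne\pi/2,\\ 1+2\nu_0,&\theta=\pi/2.\end{cases}\tag{3.7}$$
This jump from $v$ to $2-v$ is the profile of the true spikes of Ref. [17]. Here it occurs in closed form, in a regular $S^1\times S^2$ model arbitrarily close to Kerr.

## IV. Conclusions and Suggestions for Further Research

The Kerr cosmology of Obregón and Ryan is among the simplest members of the elementary family (2.13), and this family is dense among all smooth solutions (1.1). It plays the role for unpolarized models that finite mode sums play for polarized ones. Any behavior that occurs on a nonempty open set of solutions occurs in an exact solution.

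The convergence holds on compact time intervals, and we make no claim of uniformity as $t\to0$ or $t\to\pi$. It would be useful to know when asymptotic velocities and spike positions converge too. We have also not estimated how many solitons a given accuracy requires.

The argument does not cover the $T^3$ topology, where adding finitely many solitons does not in general preserve periodicity. An extension to the Einstein–Maxwell equations would require a version of Lemma 2 for larger matrices.

## References

1. R. Gowdy, Phys. Rev. Lett. **27**, 826 (1971); Ann. Phys. (N.Y.) **83**, 203 (1974).
2. P. Chruściel, Ann. Phys. (N.Y.) **202**, 100 (1990).
3. O. Obregón and M. Ryan, arXiv:gr-qc/9810068.
4. O. Obregón, H. Quevedo and M. Ryan, arXiv:gr-qc/0404003; see also H. Quevedo and M. Ryan, arXiv:gr-qc/0305001.
5. F. Beyer and J. Hennig, arXiv:1401.0954; J. Hennig, arXiv:1601.03106.
6. J. Hennig, arXiv:2410.10028.
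7. J. Hennig and M. Ansorg, arXiv:0911.1000; M. Ansorg and J. Hennig, arXiv:0810.3998.
8. S. Cacciatori and P. Ursino, arXiv:2612.31023.
9. D. Garfinkle, arXiv:gr-qc/9906019; F. Ståhl, arXiv:gr-qc/0109011.
10. R. Geroch, J. Math. Phys. **13**, 394 (1972).
11. I. Hauser and F. Ernst, J. Math. Phys. **21**, 1126 (1980); **22**, 1051 (1981); arXiv:gr-qc/0002049.
12. H. Quevedo, arXiv:gr-qc/0103113.
13. V. Belinskii and V. Zakharov, Sov. Phys. JETP **48**, 985 (1978).
14. G. Neugebauer, J. Phys. A **13**, L19 (1980); see also H. Stephani et al., *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge, 2003), Ch. 34.
15. G. Alekseev, Sov. Phys. Dokl. **30**, 565 (1985).
16. H. Quevedo and B. Mashhoon, Phys. Rev. D **43**, 3902 (1991).
17. A. Rendall and M. Weaver, Class. Quantum Grav. **18**, 2959 (2001); W. C. Lim, Class. Quantum Grav. **25**, 045014 (2008).
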